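# The Chern classes of ample vector bundles on the plane and on Hirzebruch surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the Chern characters of all ample vector bundles on $\mathbb P^2$ and on the Hirzebruch surfaces, and those for which the general stable bundle is ample. This solves a problem of Coskun and Huizenga and answers a question of Huizenga and Kopper. On an arbitrary polarized surface, we determine exactly which twists by the polarization make a general stable bundle with large $c_2$ ample. The main tool extends Beauville's approach to the ampleness of Lazarsfeld–Mukai bundles to bundles that are not globally generated.

## 1. Introduction

We work over $\mathbb C$. For a bundle $E$ of rank $r$ on a smooth projective surface, $\mathbb P(E)$ is the bundle of rank one quotients, $\pi$ is its projection, and $\xi=\mathcal O_{\mathbb P(E)}(1)$. The discriminant is $\Delta=2rc_2-(r-1)c_1^2$. Since $\xi^{r+1}=c_1^2-c_2$, an ample bundle satisfies Kleiman's inequality $c_2<c_1^2$.

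### The problem and earlier work

Let $X$ be $\mathbb P^2$ or a Hirzebruch surface $\mathbb F_e$. Coskun and Huizenga [CH, Problem 5.11] ask for the classification of the Chern characters of ample bundles on $X$. Huizenga and Kopper [HK, Question 1.1] ask for which Chern characters the general stable bundle is ample.

In rank two there are partial results. Gieseker [G] found ample bundles on $\mathbb P^2$ without sections, Le Potier [LP] studied stable bundles on $\mathbb P^2$, and Ishihara [I] treated small $c_2$. Liu and Wan [LW] recently gave a stable example on each $\mathbb F_e$ with $c_2=\frac{13}{16}c_1^2$.

To our knowledge, the best results in arbitrary rank are those of [HK]. They find necessary conditions on $c_1$ for a stable bundle to be ample, and prove that these are sufficient in two situations:

* The general stable bundle is globally generated. This forces $c_2<\frac12c_1\cdot(c_1-K_X)$.
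* The Chern character is replaced by a sufficiently large multiple. As the multiple grows, $c_2/c_1^2$ tends to $\frac12$.

We treat the whole range $c_2<c_1^2$, in every rank, with or without stability.

### Results

On $\mathbb F_e$, let $F$ be a fibre, $B$ a section with $B^2=-e$, and $H=B+(e+1)F$. On $\mathbb P^2$, let $B,F,H$ all denote lines. In both cases $H$ is very ample, $H\cdot B=H\cdot F=B\cdot F=1$, and $-K=B+F+H$. The effective classes, among which we count $0$, are the nonnegative combinations of $B$ and $F$. Nef line bundles are globally generated.

Call a divisor class $\delta$ **large** if $\delta$ and $\delta+K+H$ are nef. A nef class $\delta$ fails to be large exactly when $\delta^2=0$ or $(X,\delta)=(\mathbb P^2,H)$. The class $c_1-rH$ is large precisely under the following conditions, which are those of [HK].

| Surface | Condition |
|---|---|
| $\mathbb P^2$ | $\deg c_1\ge r+2$ |
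| $\mathbb F_0$ | $c_1\cdot F\ge r+1$ and $c_1\cdot B\ge r+1$ |
| $\mathbb F_e$, $e\ge1$ | $c_1\cdot F\ge r+1$ and $c_1\cdot B\ge r$ |

A torsion-free sheaf $E$ on $X$ is *prioritary* if $\operatorname{Ext}^2(E,E(-F))=0$. Stable sheaves, for any polarization, are prioritary.

**Theorem A.** *Fix $(r,c_1,c_2)$ on $X$ with $r\ge2$ and $\Delta\geq0$.*

1. *If $c_1-rH$ is large and $c_2<c_1^2$, the general prioritary sheaf with these invariants is an ample vector bundle.*
2. *Suppose that stable bundles with these invariants exist for some polarization. The general one is ample if and only if either $c_1-rH$ is large and $c_2<c_1^2$, or it is $T_{\mathbb P^2}$.*

For unstable bundles, the possible values of $c_2$ have gaps. Say that a sheaf $E$ has **type** $(\delta,y)$ if $c_1(E(-H))=\delta$ and $c_2(E(-H))=y$. The rank and the type determine the Chern character, and conversely. For $\delta$ nef and $r\geq1$, put
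$$
b_r(\delta)=\begin{cases}\delta^2+(r+1)\,\delta\cdot H+\binom{r+1}2H^2-1&\text{if $\delta$ is large},\\ 1&\text{if }(X,\delta)=(\mathbb P^2,H),\\ 0&\text{if }\delta^2=0.\end{cases}
$$
For large $\delta$, the inequality $y\le b_r(\delta)$ is a restatement of $c_2<c_1^2$.

**Theorem B.** *Let $r\geq 2$. There is an ample bundle on $X$ of rank $r$ and type $(\delta,y)$ if and only if both of the following hold.*

1. *The class $\delta$ is nef and $0\le y\le b_r(\delta)$.*
2. *If $4y<\delta^2$, there is a nef class $\beta\in\operatorname{Pic}X$ with*
$$2\beta\cdot\delta<\delta^2\qquad\text{and}\qquad 0\le y-\beta\cdot(\delta-\beta)\le b_{r-1}(\beta).$$

For example, the second Chern classes of ample rank two bundles of degree $d\ge4$ on $\mathbb P^2$ are exactly the integers in
$$\{d-1,\ 2d-4,\ 2d-3\}\ \cup\bigcup_{3\le j<d/2}[\,j(d-j),\ jd-1\,]\ \cup\ [\,d^2/4,\ d^2-1\,].$$
Ellia [E] found a similar pattern of gaps for globally generated rank two bundles.

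On an arbitrary surface, Kleiman's inequality is asymptotically the only obstruction.

**Theorem C.** *Let $S$ be a smooth projective surface, $H$ an ample divisor, $L_0$ a line bundle, and $r\ge2$. For every sufficiently large $c$, the general $\mu_H$-stable bundle $E$ of rank $r$ with $\det E=L_0$ and $c_2(E)=c$ has the following property. For every $t\in\mathbb Z$,*
$$E(tH)\text{ is ample}\iff c_1(E(tH))\cdot H>0\ \text{ and }\ c_2(E(tH))<c_1(E(tH))^2 .$$

In particular, every surface carries stable ample bundles of every rank $r\geq2$ with $c_1^2-c_2=1$.

### Method

Beauville [B] proves the ampleness of certain globally generated rank two bundles, notably Lazarsfeld–Mukai bundles, on surfaces of Picard number one. By Gieseker's lemma, a failure of ampleness gives a curve on which the bundle has a trivial quotient. He excludes this curve numerically, using Bogomolov's instability theorem.

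We follow this strategy for Lazarsfeld–Mukai bundles that are generated only away from a curve $C$. A failure of ampleness still gives a curve with a trivial quotient, now on its normalization. This curve imposes conditions on a divisor of the linear series defining the bundle, and we exclude it by a dimension count in the Jacobian of $C$. Bogomolov's theorem then accounts for the gaps in Theorem B.

We use freely that ampleness is open in families and passes to quotients and direct sums [L, §6.1].

## 2. Ample Lazarsfeld–Mukai bundles

Let $C$ be a smooth irreducible curve of genus $g$ on a smooth projective surface $S$. Let $A$ be a line bundle of degree $n$ on $C$, generated by a subspace $V\subset H^0(A)$ of dimension $r\ge2$. The Lazarsfeld–Mukai bundle $E=E_{C,V}$ is defined by
$$0\to E^*\to V\otimes\mathcal O_S\to A\to0. \tag{1}$$
It has rank $r$, determinant $\mathcal O_S(C)$, and $c_2=n$. Dualizing gives
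$$0\to V^*\otimes\mathcal O_S\to E\to N\to0,\qquad N=\mathcal O_C(C)\otimes A^{-1}. \tag{2}$$

**Theorem D.** *Let $r\geq2$, and assume:*

*(a) any $r$ distinct points of $C$ impose independent conditions on $H^0(S,K_S+C)$;*

*(b) $C\cdot D>(r-1)\operatorname{mult}_pD$ for every irreducible curve $D\ne C$ and every $p\in C$.*

*Let $g+r-1\le n<C^2$. For general $A\in\operatorname{Pic}^n(C)$ and general $V\subset H^0(A)$ of dimension $r$, the space $V$ generates $A$ and $E_{C,V}$ is ample.*

**Remark 2.1.** Both hypotheses hold if there is a very ample $H'$ such that $K_S+C-(r-1)H'$ is globally generated and $C-rH'$ is nef. Indeed, $(r-1)H'$ separates any $r$ points, and $H'\cdot D\ge\max(1,\operatorname{mult}_pD)$.

We need a standard form of the Nakai–Moishezon criterion.

**Lemma 2.2.** *Let $\xi$ be a line bundle on a projective variety. Suppose that for each irreducible subvariety $Y$ of positive dimension, either $\xi|_Y$ is ample, or it has a nonzero section that vanishes somewhere. Then $\xi$ is ample.*

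*Proof.* Induction on $\dim Y$ gives $\xi^{\dim Y}\cdot Y>0$ for all $Y$. ∎

Call an effective divisor $Z=\sum n_p\,p$ on $C$ **bad** if there is an irreducible curve $D\neq C$ in $S$ with
$$(C\cdot D)_p\le n_p\operatorname{mult}_pD\quad\text{for all }p\in C. \tag{3}$$
The next proposition replaces Gieseker's lemma.

**Proposition 2.3.** *If $n<C^2$ and no nonzero $v\in V$ has a bad divisor of zeros, then $E_{C,V}$ is ample.*

*Proof.* By (2), the base locus of $V^*\subset H^0(\mathbb P(E),\xi)$ is the curve $C_0=\mathbb P(N)\cong C$. The degree of $\xi$ on $C_0$ is $C^2-n>0$. We check the condition of Lemma 2.2 for $Y\ne C_0$.

If $Y$ meets $C_0$, any section in $V^*$ that is nonzero on $Y$ has a zero on $Y$. If $Y$ misses $C_0$, then $V^*$ defines a morphism from $Y$ to the space of lines in $V$. When this morphism is nonconstant, a suitable hyperplane gives the required section.

It remains to exclude the case where the morphism is constant, with value $\mathbb Cv$. In that case the composite $\xi^{-1}\to\pi^*E^*\to V\otimes\mathcal O$ identifies $\xi^{-1}|_Y$ with $v\otimes\mathcal O_Y$. Let $\Gamma$ be the normalization of an irreducible curve in $Y$, and let $\nu:\Gamma\to S$ be the induced map. Then
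$$\text{the constant section $v$ of $V\otimes\mathcal O_\Gamma$ lifts to a section of $\nu^*E^*$.} \tag{4}$$
Since $\xi$ is ample on the fibres of $\pi$, the image $D=\nu(\Gamma)$ is a curve. If $D=C$, then (1) and (4) show that $v$ vanishes identically on $C$. So $D\ne C$.

Write $\operatorname{div}(v)=\sum n_p\,p$. Let $p\in C\cap D$, and choose local parameters $x,u$ at $p$ with $C=\{x=0\}$. Trivialize $A$ near $p$, and lift the evaluation map to an $\mathcal O_{S,p}$-linear map
$$\lambda:V\otimes\mathcal O_{S,p}\to\mathcal O_{S,p}\qquad\text{with}\qquad\lambda(v)=(\text{unit})\cdot u^{n_p}.$$
By (1), $\lambda(E^*_p)\subset(x)$. Hence (4) shows that $\nu^*x$ divides $\nu^*u^{n_p}$ at every $q\in\nu^{-1}(p)$. In particular $n_p\ge1$, and so
$$\operatorname{ord}_q\nu^*x\le n_p\min(\operatorname{ord}_q\nu^*x,\ \operatorname{ord}_q\nu^*u).$$
Summing over $q$ and dividing by the degree of $\Gamma\to D$ gives (3) at $p$. At points of $C$ outside $D$, (3) is trivial. So $\operatorname{div}(v)$ is bad, a contradiction. ∎

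**Proposition 2.4.** *Under (a) and (b), the bad divisors of degree $n$ lie in a countable union of closed subvarieties of the symmetric product $C^{(n)}$, each of dimension at most $n-r$.*

*Proof.* Let $Z$ and $D$ satisfy (3). Write $D|_C=\sum_{i=1}^km_ip_i$, with distinct points $p_i$ and all $m_i>0$. By (b), $k\geq1$. By (3), every $p_i$ occurs in $Z$.

Let $J$ be the quotient of $\operatorname{Pic}(C)$ by the image of $\operatorname{Pic}^0(S)$. On the open set of $C^k$ consisting of distinct points, consider the map
$$(q_1,\dots,q_k)\longmapsto\Big[\sum m_iq_i\Big]\in J.$$
Let $R$ be its fibre over $[\mathcal O_C(D)]$. Then $R$ contains $(p_1,\dots,p_k)$. It depends only on the $m_i$ and on the class of $D$ in $\operatorname{NS}(S)$, so only countably many $R$ occur.

By Serre duality, the cotangent space of $J$ is the kernel of $H^0(K_C)\to H^1(K_S)$. This is the image of $H^0(K_S+C)$. The codifferential of our map is $\omega\mapsto(m_i\,\omega(q_i))_i$. By (a), it has rank at least $\min(k,r)$ at every point. Therefore
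$$\dim R\le k-\min(k,r).$$

If $k\ge r$, then $Z$ lies in the image of $R\times C^{(n-k)}$ under $((q_i),Z')\mapsto\sum q_i+Z'$. This image has dimension at most $n-r$.

If $k<r$, then $R$ is finite. Put $w=\sum_in_{p_i}$ and $\mu=\max_i\operatorname{mult}_{p_i}D$. By (b) and (3),
$$(r-1)\mu<C\cdot D\le w\mu,$$
so $w\ge r$. Now $Z$ lies in $\sum_in_{p_i}p_i+C^{(n-w)}$. There are countably many such subvarieties, and each has dimension at most $n-r$. ∎

*Proof of Theorem D.* Since $n\ge g+1$, a general $A$ is nonspecial, and $|A|\cong\mathbb P^{n-g}$ with $n-g\geq r-1$. It is also base point free. Indeed, a nonspecial $A$ with a base point $p$ has the form $K_C(p-Z')$ with $Z'$ effective of degree $2g-1-n\le g-2$, and these bundles form a family of dimension at most $g-1$.

Apply the theorem on fibre dimensions to the restriction of $C^{(n)}\to\operatorname{Pic}^n(C)$ to each subvariety in Proposition 2.4. For very general $A$, the bad divisors in $|A|$ then lie in countably many closed subsets of dimension at most $n-g-r$. A very general linear subspace $\mathbb P^{r-1}\subset|A|$ misses all of them. It is base point free because $r\ge2$. By Proposition 2.3, the corresponding bundle is ample.

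The pairs $(A,V)$ with $A$ nonspecial form a Grassmann bundle $\mathcal G$ over an open subset of $\operatorname{Pic}^n(C)$. Thus $\mathcal G$ is irreducible, and openness of ampleness finishes the proof. ∎

## 3. Proof of Theorem A

We use two known results. Fix invariants on $X$ with $r\ge2$ and $\Delta\ge0$.

**(P1)** The stack of prioritary sheaves with these invariants is nonempty and irreducible, and its general member is locally free. This is due to Hirschowitz–Laszlo [HiL], Walter [W] and Coskun–Huizenga; see [HK, Theorem 2.3].

**(P2)** If moreover $c_1$ is nef, $c_1^2>0$ and $\chi\ge r+2$, the general member is globally generated [CH, Theorems 5.1 and 5.2, Corollary 5.3].

*Proof of (1).* By (P1), it suffices to find one ample prioritary bundle. Put $L=c_1$, $n=c_2$ and $\delta=L-rH$. The class $L$ is very ample. Let $C\in|L|$ be a smooth curve, of genus $g$. The classes $L-rH=\delta$ and $K+L-(r-1)H=\delta+K+H$ are nef, so Remark 2.1 applies. We also have $L\cdot F\ge r+1$ and $L\cdot B\ge r$.

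*Case 1: $n\ge g-2+L\cdot F$.* Then $g+r-1\le n<C^2$, so $E=E_{C,V}$ is ample for general $(A,V)$ by Theorem D. By Serre duality, $E$ is prioritary if $H^0(E^*\otimes E(K+F))=0$.

By (1), $H^0(E^*(K+F))=0$. Tensoring (2) with $E^*(K+F)$, we are reduced to proving
$$H^0\big(C,\ E^*|_C\otimes P\big)=0,\qquad\text{where } P=N(K+F)=K_C\otimes A^{-1}(F).$$
Let $M_V=\ker(V\otimes\mathcal O_C\to A)$. Restricting (1) to $C$ gives
$$0\to N^{-1}\to E^*|_C\to M_V\to0 .$$
The line bundle $N^{-1}\otimes P=\mathcal O_C(K+F)$ has negative degree, so it has no sections. The line bundle $P$ is general of degree $2g-2-n+L\cdot F\le g$, so $h^0(P)\le1$. The multiplication map $V\otimes H^0(P)\to H^0(A\otimes P)$ is therefore injective. Its kernel is $H^0(M_V\otimes P)$, which gives the required vanishing.

*Case 2: $n\le g-3+L\cdot F$.* Let $E$ be a general prioritary bundle. Riemann–Roch gives $\chi(E)=r+g-1-K\cdot L-n$. A smooth curve in $|H|$ is rational, so
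$$\chi(E(-H))=\chi(E)-L\cdot H-r\ \ge\ 2+L\cdot(-K-H-F)=2+L\cdot B\ \ge\ r+2 .$$
By (P2), $E(-H)$ is globally generated. Hence $E$ is ample.

*Proof of (2).* Stable bundles form an open substack of the prioritary stack, and $T_{\mathbb P^2}$ is ample. So sufficiency follows from (1).

Conversely, an ample bundle has $c_2<c_1^2$. If it is stable and is not $T_{\mathbb P^2}$, then $c_1-rH$ is large by [HK, Proposition 3.1]. On $\mathbb F_e$ this does not depend on the polarization: by Lemma 4.1(1) and (2) below, an ample bundle for which $c_1-rH$ is not large is a sum of line bundles. ∎

## 4. Proof of Theorem B

### Necessity

We use Harder–Narasimhan filtrations for the slope $\mu_\beta=c_1\cdot\beta/\mathrm{rk}$, where $\beta$ is nef and $\beta^2>0$. A $\mu_\beta$-semistable torsion-free sheaf has $\Delta\ge0$. Indeed, by Bogomolov's theorem [HuL, Theorem 7.3.3], a torsion-free sheaf $G$ with $\Delta<0$ has a subsheaf $G'$ such that $c_1(G')/\mathrm{rk}\,G'-c_1(G)/\mathrm{rk}\,G$ lies in the open positive cone. Such a class is positive on $\beta$.

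**Lemma 4.1.** *Let $Q$ be a torsion-free quotient of an ample bundle on $X$, of rank $\rho\geq1$ and type $(\beta,z)$. Put $G=Q(-H)$.*

1. *The class $\beta$ is nef.*
2. *If $X=\mathbb F_e$ and $\beta^2=0$, then $G$ is a sum of line bundles and $z=0$.*
3. *If $X=\mathbb P^2$ and $\deg\beta\le1$, then $0\le z\le\deg\beta$.*
4. *If $\beta^2>0$, the first step $G_1$ of the $\mu_\beta$-Harder–Narasimhan filtration of $G$ satisfies*
$$\beta^2-2z\le\mu_\beta(G_1)\le\beta^2/\operatorname{rk}G_1 .$$
*In particular, $z\ge0$.*

*Proof.* Let $R$ be a curve in $|B|$ or $|F|$, so that $R\cong\mathbb P^1$ and $H\cdot R=1$. The sheaf $G|_R$ has rank $\rho$ and degree $\beta\cdot R$. Modulo torsion, $Q|_R$ is ample. Thus $G|_R$ modulo torsion is a sum of line bundles of nonnegative degree. This proves (1).

In case (2), $\beta$ has degree zero on the fibres $R$ of a ruling. Then $G|_R\cong\mathcal O_R^\rho$ for every fibre. So $G$ is locally free and is pulled back from $\mathbb P^1$, which proves (2).

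For (3) we adapt the proof of [HK, Proposition 3.3]. Put $d=\deg\beta\in\{0,1\}$. On a general line, $G$ restricts to $\mathcal O(d)\oplus\mathcal O^{\rho-1}$. Hence $H^0(G(-2))=0$ and $H^2(G(-2))=\operatorname{Hom}(G,\mathcal O(-1))^*=0$. Riemann–Roch gives $\chi(G(-2))=-z$ and $\chi(G(-1))=d-z$. So
$$h^1(G(-2))=z,\qquad k:=h^1(G(-1))\ge z-d .$$
For every line $R$ we have $H^1(G(-1)|_R)=0$. Thus multiplication by any nonzero linear form maps $H^1(G(-2))$ onto $H^1(G(-1))$. This gives a $k\times z$ matrix of linear forms on $\mathbb C^3$ of rank $k$ away from the origin. If $k>0$, the bound on the codimension of a determinantal locus gives $z-k+1\ge3$, contradicting $k\ge z-1$. So $k=0$ and $0\le z\le d$.

For (4), let the Harder–Narasimhan factors have ranks $r_i$, first Chern classes $\gamma_i$, and slopes $\mu_1>\mu_2>\cdots$. The last factor has nef first Chern class by (1), so all $\mu_i\ge0$. Since $\sum r_i\mu_i=\beta^2$, we get $r_1\mu_1\le\beta^2$. Bogomolov's inequality and the Hodge index theorem give
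$$\beta^2-2z=2\operatorname{ch}_2(G)\le\sum\frac{\gamma_i^2}{r_i}\le\frac1{\beta^2}\sum r_i\mu_i^2\le\mu_1 .\qquad∎$$

Now let $E$ be ample of rank $r\geq 2$ and type $(\delta,y)$. Condition (1) of Theorem B follows from Lemma 4.1 with $Q=E$, together with $c_2<c_1^2$.

Suppose that $4y<\delta^2$. By Lemma 4.1(4), the first step $G_1\subset E(-H)$ has $\mu_\delta(G_1)>\delta^2/2$, and hence has rank one. Being saturated, it is a line bundle $\mathcal O(\alpha)$. We obtain an exact sequence
$$0\to\mathcal O(\alpha+H)\to E\to Q\to0, \tag{5}$$
with $Q$ torsion-free of rank $r-1$ and type $(\beta,z)$, where $\beta=\delta-\alpha$ and $z=y-\alpha\cdot\beta$. We have $2\beta\cdot\delta<\delta^2$.

By Lemma 4.1, $\beta$ is nef and $z\ge0$. The same lemma gives $z\le b_{r-1}(\beta)$ if $\beta$ is not large. For large $\beta$, note that $\mathbb P(Q)$ is a nonzero effective divisor in $\mathbb P(E)$, of class $\xi-\pi^*(\alpha+H)$. Hence
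$$0<\xi^r\cdot\mathbb P(Q)=c_1(E)^2-c_2(E)-c_1(E)\cdot(\alpha+H)=c_1(Q)^2-c_2(Q).$$
This says that $z\le b_{r-1}(\beta)$, and condition (2) follows.

### Sufficiency

We construct ample extensions of the form (5).

**Lemma 4.2.** *Let $r\ge2$. Suppose that $\alpha$ is effective, that $\beta$ and $\alpha+\beta$ are nef, that $\alpha\cdot F\ge\beta\cdot F$, and that $0\le z\le b_{r-1}(\beta)$. Then there is an ample bundle of rank $r$ and type $(\alpha+\beta,\ \alpha\cdot\beta+z)$.*

*Proof.* **Step 1: the quotient.** We find a sheaf $Q$ of rank $r-1$ and type $(\beta,z)$ such that $\mathcal O_{\mathbb P(Q)}(1)$ is ample.

If $z>b_1(\beta)$, then $r\geq3$, the class $\beta$ is large, and $z\ge(\beta+H)^2$. The discriminant $2(r-1)z-(r-2)\beta^2$ is then positive, and Theorem A gives an ample bundle $Q$.

If $z\le b_1(\beta)$, we may assume $r=2$, since adding copies of $\mathcal O(H)$ preserves both the type and ampleness. We take $Q=I_W(\beta+H)$, where $W$ consists of $z$ distinct points outside $B$. Then $\mathbb P(Q)$ is the blow-up of $X$ along $W$. Ampleness is clear if $z=0$, or if $X=\mathbb P^2$, $\beta=H$ and $z=1$.

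In the remaining case $\beta$ is large, and we use a classical argument (compare [K], [X]). A smooth curve $C\in|\beta+H|$ has positive genus, because $K+C$ is nef. Choose $W$ to consist of $z<C^2$ very general points of $C$. Since $\operatorname{Pic}X$ is countable, no nonzero divisor supported on $W$ has class in the image of $\operatorname{Pic}X$. So the strict transform of $C$ meets every other irreducible curve on the blow-up. It also has positive square, so it is ample. Its class is $\mathcal O_{\mathbb P(Q)}(1)$.

**Step 2: local freeness.** Put $T=\mathcal O(\alpha+H)$. On a general curve in $|F|$, the bundle $Q$ is ample of degree $\beta\cdot F+r-1$. So its summands have degree at most $\beta\cdot F+1$. On the other hand, $T(-B-K)$ has degree at least $\alpha\cdot F+2$ on this curve. Therefore $\operatorname{Hom}(T(-B),Q^{**}(K))=0$. By Serre duality,
$$\operatorname{Ext}^2(Q,T(-B))=0\qquad\text{and}\qquad H^2(Q^*\otimes T)=0 .$$
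The second vanishing shows that $\operatorname{Ext}^1(Q,T)\to H^0(\mathcal Ext^1(Q,T))$ is onto. As in the Serre construction, a general extension $E$ of $Q$ by $T$ is therefore locally free.

**Step 3: the restriction to $B$.** The first vanishing shows that $\operatorname{Ext}^1(Q,T)\to\operatorname{Ext}^1_B(Q|_B,T|_B)$ is onto. So $E|_B$ is ample for general $E$, provided that some extension of $Q|_B$ by $T|_B$ is ample. If $\alpha\cdot B\ge0$, the split extension is ample.

Otherwise, write $Q|_B=\bigoplus\mathcal O(q_i)$ with $q_i\ge1$. Since $\sum(q_i-1)=\beta\cdot B\ge-\alpha\cdot B$, we can choose $1\le q_i'\le q_i$ with $\sum(q_i-q_i')=-\alpha\cdot B$. Choose nonzero maps $f_i:\mathcal O(q_i')\to\mathcal O(q_i)$ with pairwise disjoint zero sets. Choose maps $\mathcal O(1)\to\mathcal O(q_i)$ that do not vanish at the zeros of $f_i$. Together they give a surjection
$$\mathcal O(1)\oplus\bigoplus\mathcal O(q_i')\to Q|_B .$$
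Its kernel is a line bundle of degree $1+\alpha\cdot B$, so it is $T|_B$. This is the required ample extension.

**Step 4: ampleness.** Write $\alpha=aB+fF$ with $a,f\ge0$. On $\mathbb P(E)$ we have
$$\xi\sim\mathbb P(Q)+a\,\pi^*B+\pi^*(H+fF).$$
Let $Y$ be an irreducible subvariety of positive dimension. If $Y$ lies in $\mathbb P(Q)$, in $\pi^{-1}(B)$, or in a fibre of $\pi$, then $\xi|_Y$ is ample. Otherwise, a general member of the very ample system $|H+fF|$ meets $\pi(Y)$ without containing it. The displayed divisor then restricts to a nonzero effective divisor on $Y$. By Lemma 2.2, $E$ is ample. ∎

Now let $(\delta,y)$ satisfy conditions (1) and (2) of Theorem B. If $\delta$ is not large, take $\mathcal O(\delta+H)\oplus\mathcal O(H)^{r-1}$ when $y=0$, and $T_{\mathbb P^2}\oplus\mathcal O(1)^{r-2}$ when $y=1$. So assume that $\delta$ is large. If $\Delta=2ry-(r-1)\delta^2\ge0$, apply Theorem A. Two ranges remain.

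**The range $4y<\delta^2$.** Take $\beta$ as in condition (2), and put $\alpha=\delta-\beta$. Then
$$(\alpha-\beta)^2=\delta^2-4\alpha\cdot\beta\ge\delta^2-4y>0,\qquad(\alpha-\beta)\cdot\delta>0 .$$
So $\alpha-\beta$ is big, and hence effective on $X$. Thus $\alpha$ is effective and $\alpha\cdot F\ge\beta\cdot F$. Apply Lemma 4.2 with $z=y-\alpha\cdot\beta$.

**The range $\delta^2/4\le y<\frac{r-1}{2r}\delta^2$.** The monoid of nef classes has basis $H$ on $\mathbb P^2$, and basis $B+eF,\ F$ on $\mathbb F_e$. In each case the basis sums to $H$. Let $\beta$ be obtained by rounding down the coordinates of $\delta/2$, and put $\alpha=\delta-\beta$. The classes $\beta$, $\alpha-\beta$ and $\beta+H-\alpha$ are nef. Hence $4\alpha\cdot\beta\le\delta^2$, and
$$0\le y-\alpha\cdot\beta<\tfrac12\delta^2-\alpha\cdot\beta=\tfrac12(\alpha^2+\beta^2)\le(\beta+H)^2 .$$
If $\beta$ is large, this gives $y-\alpha\cdot\beta\le b_1(\beta)\le b_{r-1}(\beta)$, and Lemma 4.2 applies. If $\beta$ is not large, we are in one of the following two cases.

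* $X=\mathbb F_e$ and $\delta=B+fF$, after exchanging the rulings of $\mathbb F_0$ if necessary. Then $y<\delta^2/2\le f$. Apply Lemma 4.2 with $\alpha=B+(f-y)F$, $\beta=yF$ and $z=0$.
* $X=\mathbb P^2$ and $(\deg\delta,y)$ is $(2,1)$, $(3,3)$ or $(3,4)$. For the first two pairs, apply Lemma 4.2 with $\beta=H$ and with $z=0$ and $z=1$ respectively. The third pair forces $r\ge10$, and we take $T_{\mathbb P^2}\oplus\mathcal O(2)^2\oplus\mathcal O(1)^{r-4}$.

This proves Theorem B. ∎

## 5. Proof of Theorem C

For $c\gg0$, the moduli space of $H$-semistable sheaves of rank $r$, determinant $L_0$ and second Chern class $c$ is irreducible. This is a theorem of Gieseker–Li and O'Grady; see [HuL, §9.4].

Put $L_t=L_0+rtH$ and $\Delta=2rc-(r-1)L_0^2$. The value of $c_1^2-c_2$ on $E(tH)$ is
$$s(t)=\frac{(r+1)L_t^2-\Delta}{2r}.$$
The conditions $L_t\cdot H>0$ and $s(t)>0$ are necessary for ampleness. From now on, let $t$ be the least integer satisfying both. Put $L=L_t$ and $n=L^2-s(t)$.

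It suffices to find one ample $\mu_H$-stable bundle of rank $r$ with determinant $L$ and $c_2=n$. By irreducibility, $E(tH)$ is then ample for general $E$, and so are all higher twists.

As $c\to\infty$ we have $t\to\infty$. Thus $s(t-1)\le0$ for large $c$, and $0<s(t)\le s(t)-s(t-1)=O(t)$. Here and below, implied constants depend only on $S,H,L_0,r$. For large $t$, there is a smooth irreducible $C\in|L|$, and Remark 2.1 applies to it. Moreover,
$$L^2=r^2t^2H^2+O(t),\qquad n=L^2+O(t),\qquad g=\tfrac12L^2+O(t).$$
By Theorem D, $E_{C,V}$ is ample for general $(A,V)\in\mathcal G$. We show that it is stable.

Fix an integer $a\ge1$ such that $aH-L_0$ is ample, and put $m=t+a$. For any $(A,V)\in\mathcal G$, whether or not $V$ generates $A$, put $M_V=\ker(V\otimes\mathcal O_C\to A)$.

**Claim.** *For $t\gg0$ and general $(A,V)$, every nonzero subsheaf of $M_V$ has slope at most $-mH\cdot L$.*

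Subsheaves of $V\otimes\mathcal O_C$ have nonpositive degree, so only finitely many ranks and degrees can violate the bound. The corresponding relative Quot schemes of $V\otimes\mathcal O_C$ are proper over $\mathcal G$, and mapping to zero in $A$ is a closed condition on the subsheaf. So the assertion is open in $\mathcal G$, and one example suffices.

Choose $\sigma,\tau\in H^0(\mathcal O_C(mH))$ without common zeros. The monomials $\sigma^i\tau^{r-1-i}$ span an $r$-dimensional space $V_0$ of sections of $A_0=\mathcal O_C((r-1)mH)$. The kernel of its evaluation map is $\mathcal O_C(-mH)^{r-1}$, as one sees by pulling back from $\mathbb P^1$.

The degree of $A_0$ is $n_0=\frac{r-1}rL^2+O(t)$. For large $t$, Clifford's theorem gives
$$h^1(A_0)\le g-\frac{n_0}2=\frac{L^2}{2r}+O(t),\qquad\text{whereas}\qquad n-n_0=\frac{L^2}r+O(t).$$
So $A=A_0(Z)$ is nonspecial for a general effective divisor $Z$ of degree $n-n_0$. Viewing $V_0$ inside $H^0(A)$ gives a point of $\mathcal G$ with $M_{V_0}=\mathcal O_C(-mH)^{r-1}$. This proves the claim.

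Take $(A,V)$ general, and suppose that $E_{C,V}$ is not $\mu_H$-stable. Then there is a saturated subsheaf $G\subset E_{C,V}^*$ of rank $k$, with $0<k<r$, such that $R=-c_1(G)$ satisfies
$$R\cdot H\le\frac kr\,L\cdot H .$$
The sheaf $G$ is reflexive, hence locally free. Since $\det G$ embeds in a trivial bundle, $R$ is effective or zero.

Let $G'$ be the saturation of $G$ in $V\otimes\mathcal O_S$. Then $G=G'\cap E^*_{C,V}$, so $G'/G\subset A$. If $G'\ne G$, then $c_1(G')=L-R$ has positive $H$-degree, which is impossible for a subsheaf of a trivial bundle. Hence $(V\otimes\mathcal O_S)/G$ is torsion-free.

It follows that $G|_C\to V\otimes\mathcal O_C$ is injective, and its image lies in $M_V$. But
$$-\deg G|_C=R\cdot L\le(rt+a)\,R\cdot H\le k\Big(t+\frac ar\Big)L\cdot H<km\,L\cdot H .$$
This contradicts the claim. So $E_{C,V}$ is stable, and Theorem C follows. ∎

## References

[B] A. Beauville, *An ampleness criterion for rank 2 vector bundles on surfaces*, arXiv:1806.00243.

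[CH] I. Coskun, J. Huizenga, *Brill–Noether theorems and globally generated vector bundles on Hirzebruch surfaces*, arXiv:1705.08460.

[E] Ph. Ellia, *Chern classes of rank two globally generated vector bundles on $\mathbb P^2$*, Rend. Lincei Mat. Appl. 24 (2013), 147–163.

[G] D. Gieseker, *$p$-ample bundles and their Chern classes*, Nagoya Math. J. 43 (1971).

[HiL] A. Hirschowitz, Y. Laszlo, *Fibrés génériques sur le plan projectif*, Math. Ann. 297 (1993).

[HK] J. Huizenga, J. Kopper, *Ample stable vector bundles on rational surfaces*, arXiv:2102.05585.

[HuL] D. Huybrechts, M. Lehn, *The geometry of moduli spaces of sheaves*, 2nd ed., Cambridge University Press, 2010.

[I] H. Ishihara, *Rank-2 ample vector bundles on some smooth rational surfaces*, arXiv:alg-geom/9605004.

[K] O. Küchle, *Ample line bundles on blown up surfaces*, Math. Ann. 304 (1996).

[L] R. Lazarsfeld, *Positivity in algebraic geometry II*, Springer, 2004.

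[LP] J. Le Potier, *Stabilité et amplitude sur $\mathbb P_2(\mathbb C)$*, in Vector bundles and differential equations (Nice, 1979), Progr. Math. 7, Birkhäuser, 1980.

[LW] K. Liu, X. Wan, *Stable ample vector bundles without semipositive Kobayashi curvature*, arXiv:2609.37309.

[W] C. Walter, *Irreducibility of moduli spaces of vector bundles on birationally ruled surfaces*, in Algebraic geometry (Catania, 1993/Barcelona, 1994), Dekker, 1998.

[X] G. Xu, *Divisors on the blow up of the projective plane*, Manuscripta Math. 86 (1995).
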